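\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\kb}{\overline{k}}
\newcommand{\rb}{\overline{\rho}_\pi}
\newcommand{\Eig}{\mathrm{Eig}}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill QED\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{Cohomology of Siegel varieties and tame inertia:\\
a short proof of a theorem of Mokrane and Tilouine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

{\bf 1.1.}
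Control theorems and Taylor-Wiles arguments for a Shimura variety require its
integral cohomology to be torsion-free after localization at a suitable maximal
ideal of the Hecke algebra. For Siegel varieties, Mokrane and Tilouine \cite{MT}
proved this when the weight is small with respect to $p$ and the Galois
representation attached to the ideal is ordinary with large image. They compute
the Hodge filtration modulo $p$ by means of a BGG complex of logarithmic
crystals, transport the result by Faltings' comparison theorem with
coefficients, and conclude with Steinberg's classification of the modular
representations of finite reductive groups. Dimitrov \cite{Di} adapted their
method to Hilbert modular varieties.

In this paper we prove their main theorem by following the eigenvalues of a
single element of the inertia group. The only $p$-adic Hodge theory we need is
the classical bound on tame inertia for proper smooth schemes and constant
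coefficients. The classification of modular representations is replaced by the
comparison of the cardinalities of two finite sets.

\vskip 5mm
\noindent{\bf 1.2.}
We follow the notation of \cite{MT}, and quote that paper by the numbering of
its arXiv version. Let $G=GSp(2g)$, $g\geq 1$, with its standard Borel subgroup
$B$ and torus $T$. A weight is written $\mu=(b_g,\ldots,b_1;c)$, where $c$ gives
the central character. It is dominant if $b_g\geq\ldots\geq b_1\geq 0$, and we
put $|\mu|=\sum b_i$. Let
$$d=g(g+1)/2,\qquad \rho=(g,\ldots,1;0),\qquad \tilde\rho=(g,\ldots,1;d).$$
We fix a dominant weight $\lambda=(a_g,\ldots,a_1;s)$, normalized by a Tate
twist so that $s=|\lambda|$, and we put
$$\w=|\lambda+\rho|=s+d.$$

Let $U\subset G(\hat\Z)$ be a good level group: it is neat, and its similitude
factors fill up $\hat\Z^\times$. Its level $N$ is at least $3$, since
$-1\notin U$. The Siegel variety $S_U$ has a smooth model $X$ over $\Q$, of
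dimension $d$, which carries a universal abelian scheme $f:A\rightarrow X$. Let
$p$ be a prime not dividing $N$, and $K$ a sufficiently large finite extension
of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field
$k$. For an $\cO$-module $R$, the Weyl module of highest weight $\lambda$
defines a local system $V_\lambda(R)$ on $S_U$. Representations of $G$ over
$\F_p$ or $k$ define \'etale sheaves on $X$, the standard representation $St$
corresponding to $R^1f_*\F_p$.

Let $\cH$ be the $\cO$-algebra of Hecke operators at the primes $\ell\nmid Np$,
and let $P_\ell\in\cH[x]$ be the Hecke polynomial at $\ell$, of degree $2^g$
(\cite{FC}, p.~247). Let $\pi$ be a cuspidal representation occurring in
$H^d(S_U,V_\lambda(\C))$, with $\pi_\infty$ in the discrete series. Its Hecke
eigenvalues define $\theta_\pi:\cH\rightarrow\cO$, and $\m$ denotes the kernel
of $\theta_\pi$ modulo $\varpi$.

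We embed the dual group $\hat G=GSpin_{2g+1}$ in $GL(V)$ by the spin
representation. Let $\nu$ be its spinor norm, $\hat B=\hat T\hat N$ its standard
Borel subgroup, and $W'\cong\{\pm1\}^g$ the group of sign changes in its Weyl
group. Weights of $T$ are identified with cocharacters of $\hat T$.

\vskip 5mm
\noindent{\bf 1.3.}
Let $I_p\subset D_p$ be inertia and decomposition groups at $p$ in
$\Gamma=\mathrm{Gal}(\overline\Q/\Q)$. Let $\chi$ be the $p$-adic cyclotomic
character and $\omega$ its reduction. The three hypotheses of \cite{MT} are the
following.

\medskip
{\bf (Gal)} There is a continuous representation
$\rho_\pi:\Gamma\rightarrow GL_V(\cO)$, unramified outside $Np$, in which the
geometric Frobenius at each $\ell\nmid Np$ has characteristic polynomial
$\theta_\pi(P_\ell)$. We write $\rb$ for its reduction.

\medskip
{\bf (GO)} For some $\hat g\in\hat G(\cO)$, the conjugate
$\hat g^{-1}\rho_\pi\hat g$ maps $D_p$ to $\hat B(\cO)$, and its restriction to
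$I_p$ is congruent to $(\lambda+\tilde\rho)\circ\chi^{-1}$ modulo $\hat N$.

\medskip
{\bf (RLI)} There are a subfield $k'$ of $k$ and a split reductive subgroup $H$
of $\hat G$, possibly disconnected, containing $\hat T$ and representatives of
$W'$, such that $\rb(I_p)\subset H^0(k')$ and such that $\Ima\rb$ contains
$$H(k')_\nu=\{h\in H(k');\ \nu(h)\in\Ima(\nu\circ\rb)\}.$$

\vskip 5mm
\noindent{\bf 1.4.}
We write $H^i_*$ for either $H^i$ or $H^i_c$.

\begin{thm}
Assume {\bf (Gal)}, {\bf (GO)}, {\bf (RLI)} and $p-1>|\lambda+\rho|$. Then, with
or without compact supports:
\begin{itemize}
\item[(i)] $H^i_*(S_U,V_\lambda(k))_\m=0$ for $i\neq d$;
\item[(ii)] $H^i_*(S_U,V_\lambda(\cO))_\m$ is zero for $i\neq d$, and free of
finite rank over $\cO$ for $i=d$;
\item[(iii)] $H^i_*(S_U,V_\lambda(K/\cO))_\m$ is zero for $i\neq d$, and cofree
of finite corank for $i=d$.
\end{itemize}
\end{thm}

\noindent{\bf Comments:}

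1) This is Theorem 1 of \cite{MT}, without the assumption $p>5$ made there.
Adding Hecke operators at $p$ to $\cH$ would only replace the localized modules
by direct summands. We do not treat the complements on interior and intersection
cohomology (Theorem 2 of \cite{MT}).

2) In \cite{MT}, the word ``arithmetic'' appears in the statement of {\bf (Gal)},
but the hypothesis is applied to the geometric Frobenius (Sect.~8.5 there). The
latter convention is forced by the sign in {\bf (GO)}, as one sees by taking
determinants.

3) Other vanishing theorems are now available. Lan and Suh \cite{LS} need no
Galois hypothesis, but require a sufficiently regular weight. The line of work
begun by Caraiani and Scholze \cite{CS} assumes that $\m$ is generic at an
auxiliary prime, and needs no ordinarity. It reaches Siegel varieties of every
genus in the paper of Yang and Zhu \cite{YZ}, through Igusa stacks and the
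unipotent categorical local Langlands correspondence. We use none of these
results.

4) The plan of playing inertia at $p$ against the congruence relation is that of
\cite{MT}, as is the first paragraph of Sect.~4.3. The closest precedent for
using only a bound on the inertial weights in terms of the degree is the work of
Emerton and Gee \cite{EG} on compact unitary Shimura varieties. The passage to a
Kuga-Sato variety by Lieberman's trick is classical (\cite{De}; \cite{FC},
Chap.~VI), and is used integrally in \cite{MT}, Appendix II, and in \cite{LS}.
What is new here, to our knowledge, is the remark that the degree bound suffices
for Theorem 1, together with the group-theoretic argument of Sect.~4.1 and 4.2.

\vskip 5mm
\noindent{\bf 1.5.}
Here is an outline. Let $\sigma\in I_p$ lift a generator of tame inertia, and
let $\zeta=\omega(\sigma)^{-1}$. We look at the eigenvalues of $\sigma$ on
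$H^i_*(X,V_\lambda(k))$.
\begin{itemize}
\item For $i<d$, this space comes from the cohomology of a Kuga-Sato variety in
degrees at most $i+s<\w$, so $\zeta^\w$ is not an eigenvalue. By duality, $1$ is
not an eigenvalue for $i>d$ (Section 3).
\item On an irreducible Galois submodule killed by $\m$, the eigenvalues of
$\sigma$ lie in the set $E$ of eigenvalues of $\rb(\sigma)$. Conjugating by the
$g$ sign changes, we see that they also include a translate of $E$. So they fill
up $E$, which contains both $1$ and $\zeta^\w$ (Section 4).
\end{itemize}
Thus such a submodule can exist only for $i=d$. Apart from textbook facts on
\'etale cohomology and reductive groups, we use just the three theorems stated
in Sect.~2.2, and no lemma of \cite{MT}.

\tableofcontents

\section{Recollections}

From now on we assume $\w\leq p-2$. The cohomology of a scheme over $\Q$ or
$\Z_p$ means the \'etale cohomology of its geometric generic fiber. For $X$ it
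agrees, as a Hecke module, with the Betti cohomology of $S_U$. If $x$ is an
endomorphism of a finite-dimensional space $M$ over a subfield of $\kb$, we
write $\Eig(x,M)\subset\kb$ for the set of its eigenvalues, without
multiplicities.

\subsection{Roots and spin weights}

Characters of $\hat T$ are linear forms in $(b_g,\ldots,b_1;c)$. The short
positive roots of $\hat G$ are the forms $\beta_i=b_i$, and the long ones are
the $\beta_i\pm\beta_j$ with $i>j$. Together they are the positive coroots of
$G$. The weights of $V$ are
\begin{equation}\label{weights}
\hat\varpi-\sum_{i\in J}\beta_i\quad(J\subset\{1,\ldots,g\}),
\qquad\text{where}\quad\hat\varpi=\tfrac12(c+b_1+\ldots+b_g),
\end{equation}
and one has
\begin{equation}\label{pairing}
\langle\beta_j,\beta_i^\vee\rangle=2\delta_{ij},\qquad
\langle\hat\varpi,\beta_i^\vee\rangle=1.
\end{equation}
The group $W'$ is generated by the reflections in the $\beta_i$. We choose
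representatives $n_1,\ldots,n_g\in\hat G(\F_p)$ of these reflections in the
derived group, so that $\nu(n_i)=1$.

If $\mu$ is dominant and $|\mu|\leq s$, the coordinates $b_i+i$ of $\mu+\rho$
are positive, strictly increasing with $i$, and of sum at most $\w$. Hence
\begin{equation}\label{small}
1\leq\langle\alpha,\mu+\rho\rangle\leq p-2
\qquad\text{for every positive root $\alpha$ of $\hat G$.}
\end{equation}

\subsection{Three classical theorems}

The first is Serre's bound on tame inertia. Over $\Z_p$ it goes back to
Fontaine-Laffaille \cite{FL} and Fontaine-Messing \cite{FM}. The statement below
is the case $e=1$ of \cite{Ca}, Th.~1.2, restricted to one-dimensional factors.

\begin{thm}\label{tame}
Let $Z$ be a proper smooth scheme over $\Z_p$, of any dimension, and let
$0\leq j\leq p-2$. If $\omega^{-j}$ is a Jordan-H\"older factor of the
$I_p$-module $H^n(Z,\F_p)$, then $j\leq n$.
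\end{thm}

Let $X_N$ be the Siegel moduli scheme of principal level $N$ over $\Z_p$. We
again write $f:A\rightarrow X_N$ for the universal abelian scheme. The second
theorem is the compactification of its fiber powers (\cite{FC}, Th.~VI.1.1), in
the form given by Lan (\cite{La}, Th.~2.15).

\begin{thm}\label{kuga}
For each $r\geq1$, there is an abelian scheme $Y$ over $X_N$, related to $A^r$
by an isogeny of degree prime to $p$, which is the complement of a relative
divisor with simple normal crossings in a proper smooth scheme over $\Z_p$.
\end{thm}

The third is the congruence relation of Faltings and Chai (\cite{FC},
Th.~VII.4.2).

\begin{thm}\label{congruence}
For $\ell\nmid Np$, the $\Gamma$-module $H^i_*(X,V_\lambda(k))$ is unramified at
$\ell$, and the geometric Frobenius $Fr_\ell$ satisfies $P_\ell(Fr_\ell)=0$ on
it.
\end{thm}

\noindent{\bf Remark:} The relation is proven in \cite{FC} as an identity
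between $d$-dimensional cycles on the moduli space of $\ell$-power isogenies in
characteristic $\ell$. These cycles form a torsion-free group, and act on
cohomology with either kind of support. This is why the relation holds with
finite coefficients. It is used in the same form in \cite{MT}, Sect.~7.2; for
the unitary analogue, see \cite{EG}, Sect.~3.

\section{Tame inertia on the cohomology modulo $p$}

Choose $\sigma\in I_p$ lifting a topological generator of the tame quotient.
Replacing $\sigma$ by its prime-to-$p$ part, we may assume that its image in
every finite quotient of $I_p$ has order prime to $p$. It acts on $\F_p(-1)$ by
$\zeta=\omega(\sigma)^{-1}$, which is a generator of $\F_p^\times$.

We say that a finite continuous $\F_p[I_p]$-module $M$ has {\it height at most
$n$} if
$$\Eig(\sigma,M)\cap\F_p\subset\{1,\zeta,\ldots,\zeta^n\}.$$
This property passes to subquotients and extensions, and it implies that $M(-1)$
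has height at most $n+1$.

\subsection{Open varieties}

\begin{lem}\label{open}
Let $\overline Y$ be proper and smooth over $\Z_p$, and let $Y$ be the
complement of a relative divisor with simple normal crossings
$D_1\cup\ldots\cup D_e$, the $D_i$ being smooth. Then $H^n_*(Y,\F_p)$ has height
at most $n$.
\end{lem}

\pf We argue by induction on $e$. Suppose $e=0$. Wild inertia acts trivially on
each Jordan-H\"older factor of $H^n(Y,\F_p)$, so $I_p$ acts on it through the
powers of $\sigma$. A factor on which $\sigma$ has the eigenvalue $\zeta^j$ is
therefore the character $\omega^{-j}$, and Theorem \ref{tame} applies.

If $e>0$, put $Y'=\overline Y-(D_1\cup\ldots\cup D_{e-1})$ and $Z=Y'\cap D_e$.
The induction hypothesis applies to $Y'\subset\overline Y$ and to
$Z\subset D_e$. Since $Y=Y'-Z$, we conclude by the exact sequences
$$H^n(Y',\F_p)\rightarrow H^n(Y,\F_p)\rightarrow H^{n-1}(Z,\F_p)(-1),$$
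$$H^{n-1}_c(Z,\F_p)\rightarrow H^n_c(Y,\F_p)\rightarrow H^n_c(Y',\F_p).$$
\fin

\subsection{Weyl modules of small weight}

\begin{lem}\label{summand}
Over $\F_p$, the Weyl module of highest weight $\lambda$ is simple and is a
direct summand of $St^{\otimes s}$.
\end{lem}

\pf Every dominant weight $\mu$ of $St^{\otimes s}$, in particular $\lambda$,
satisfies $|\mu|\leq s$. By (\ref{small}), it lies in the lowest alcove. For
such weights, the Weyl module and the dual Weyl module are simple (\cite{J},
II.5.6), so these simple modules have no non-trivial extensions between them
(\cite{J}, II.4.13). Thus $St^{\otimes s}$ is semisimple.

It remains to find in it a $B$-eigenvector of weight $\lambda$. For
$1\leq j\leq g$, antisymmetrizing the tensor product of the first $j$ basis
vectors of $St$ gives a non-zero $B$-eigenvector in $St^{\otimes j}$, of weight
$(1,\ldots,1,0,\ldots,0;j)$. As $\lambda$ is a sum of such weights, a tensor
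product of such vectors will do.
\fin

\subsection{The two missing eigenvalues}

\begin{pro}\label{missing}
On $H^i_*(X,V_\lambda(k))$, the element $\sigma$ does not have the eigenvalue
$\zeta^\w$ if $i<d$, and does not have the eigenvalue $1$ if $i>d$.
\end{pro}

\pf By Lemma \ref{summand}, we may replace $V_\lambda(k)$ by
$\cF=(R^1f_*\F_p)^{\otimes s}$.

\smallskip
1) Let $i<d$. We first show that $H^i_*(X_N,\cF)$ has height at most $i+s$. Take
$q:Y\rightarrow X_N$ as in Theorem \ref{kuga}, with $r=s+1$. We have
$$R^bq_*\F_p\cong{\textstyle\bigwedge^b}\bigl((R^1f_*\F_p)^{\oplus r}\bigr),$$
so $\cF$ is a direct summand of $R^sq_*\F_p$. Consider the Leray spectral
sequence
$$E_2^{a,b}=H^a_*(X_N,R^bq_*\F_p)\Rightarrow H^{a+b}_*(Y,\F_p).$$
Let $m\in\Z$ be a primitive root modulo $p$. Multiplication by $m$ on $Y$ acts
on this spectral sequence, by the scalar $m^b$ on row $b$. A differential
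entering or leaving the position $(i,s)$ connects it with a row $b\neq s$ such
that $0\leq b\leq i+s<p-1$. Then $m^b\neq m^s$ in $\F_p$, so the differential is
zero. Hence $E_2^{i,s}$ is a subquotient of $H^{i+s}_*(Y,\F_p)$, and the claim
follows from Lemma \ref{open}.

The generic fiber of $X_N$ is an \'etale Galois covering of $X_{\Q_p}$ with
group $U/U(N)$, whence a spectral sequence of $I_p$-modules
$$H^a\bigl(U/U(N),H^b_*(X_N,\cF)\bigr)\Rightarrow H^{a+b}_*(X,\cF).$$
The term on the left is a subquotient of a finite sum of copies of
$H^b_*(X_N,\cF)$. So $H^i_*(X,\cF)$ also has height at most $i+s$. Since
$i+s<\w\leq p-2$, the eigenvalue $\zeta^\w$ does not occur.

\smallskip
2) The Weil pairing gives $\cF^\vee\cong\cF(s)$. Poincar\'e duality is thus a
perfect Galois-equivariant pairing
$$H^i(X,\cF)\times H^{2d-i}_c(X,\cF)\rightarrow\F_p(-\w).$$
So $1$ is an eigenvalue of $\sigma$ on one of these spaces if and only if
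$\zeta^\w$ is an eigenvalue on the other. The case $i>d$ therefore follows
from 1).
\fin

\section{Proof of Theorem 1}

In this section, $V$ denotes the spin representation over $\kb$.

\subsection{A lemma on eigenvalues}

\begin{lem}\label{count}
Let $\Delta\subset GL(V)$ be a subgroup containing $n_1,\ldots,n_g$ and an
element $t\in\hat T(\kb)$. Let $M\neq0$ be a finite-dimensional representation
of $\Delta$ over $\kb$ such that $\Eig(x,M)\subset\Eig(x,V)$ for all
$x\in\Delta$. Then $\Eig(t,M)=\Eig(t,V)$.
\end{lem}

\pf Put $z_i=\beta_i(t)$. By (\ref{weights}), the eigenvalues of $t$ on $V$ form
the set of products
$$E=\hat\varpi(t)\cdot\{1,z_1^{-1}\}\cdots\{1,z_g^{-1}\}.$$
The commutator $c_i=t^{-1}n_itn_i^{-1}=\beta_i^\vee(z_i^{-1})$ belongs to
$\Delta\cap\hat T$. By (\ref{pairing}), its eigenvalues on $V$ are $z_i^{\pm1}$,
and it commutes with $n_j$ for $j\neq i$. Consequently, for every subset $J$ of
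$\{1,\ldots,g\}$, the element $t\prod_{i\in J}c_i$ is the conjugate of $t$ by
$\prod_{i\in J}n_i\in\Delta$.

Choose in $M$ a common eigenvector of the commuting elements
$t,c_1,\ldots,c_g$, with eigenvalues $y,y_1,\ldots,y_g$. By hypothesis,
$y_i=z_i^{\pm1}$. Each product $y\prod_{i\in J}y_i$ is an eigenvalue on $M$ of a
conjugate of $t$, hence of $t$ itself. Thus
$$y\cdot\{1,y_1\}\cdots\{1,y_g\}\ \subset\ \Eig(t,M)\ \subset\ E.$$
Since $\{1,z_i\}=z_i\cdot\{1,z_i^{-1}\}$, the set on the left is a translate of
$E$ in $\kb^\times$. It has as many elements as $E$, so both inclusions are
equalities.
\fin

\noindent{\bf Remark:} The proof does not try to identify $M$, or even one of
its weights. This is why the condition $p>5$, needed in \cite{MT}, Sect.~7.1, to
recognize a highest weight, disappears.

\subsection{The image of inertia}

The next lemma is the only place where {\bf (GO)} and {\bf (RLI)} are used. It
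does not assume any compatibility between the element $\hat g$ of the former and
the group $H$ of the latter.

\begin{lem}\label{position}
Both $1$ and $\zeta^\w$ are eigenvalues of $\rb(\sigma)$. Moreover, there is
$h\in\hat G(k)$ such that $h^{-1}\rb(\sigma)h\in\hat T(k)$ and
$hn_ih^{-1}\in\Ima\rb$ for all $i$.
\end{lem}

\pf The element $x=\rb(\sigma)$ has order prime to $p$, so it is semisimple. By
{\bf (GO)}, it is conjugate in $\hat G(\kb)$ to
$t_0=(\lambda+\tilde\rho)(\zeta)\in\hat T(\F_p)$. By (\ref{weights}), the
eigenvalues of $t_0$ are the $\zeta^{\w-\sum_{i\in J}(a_i+i)}$. The empty and
the full subset $J$ give $\zeta^\w$ and $1$.

By (\ref{small}), no root takes the value $1$ on $t_0$. The derived group of
$\hat G$ being simply connected, the centralizer of $t_0$ is connected
(\cite{St}, Th.~8.1), hence equal to $\hat T$.

By {\bf (RLI)}, $x$ lies in $H^0(k')$, and $\hat T$ is a maximal torus of $H^0$.
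So $x=hth^{-1}$ with $h\in H^0(\kb)$ and $t\in\hat T(\kb)$. The elements $t$ and
$t_0$ of $\hat T$ are conjugate in $\hat G$, hence under the Weyl group. Thus
$t$ too is $\F_p$-rational with centralizer $\hat T$. Let $F$ be the Frobenius
of $\kb$ over $k'$. It fixes $x$ and $t$, so $h^{-1}F(h)$ centralizes $t$ and
lies in $\hat T(\kb)$. By Lang's theorem for $\hat T$, it equals $uF(u)^{-1}$
with $u\in\hat T(\kb)$. Replacing $h$ by $hu$, we obtain $h\in H^0(k')$.

Finally, $H$ contains $\hat T$ and a representative of each element of $W'$, so
it contains the $n_i$. Hence $hn_ih^{-1}$ is an element of $H(k')$ of spinor
norm $1$, and it belongs to $\Ima\rb$ by {\bf (RLI)}.
\fin

\subsection{End of the proof}

\noindent 1) Suppose that $H^i_*(X,V_\lambda(k))_\m\neq0$. This space being
finite, its $\m$-torsion is non-zero. Let $M$ be an irreducible
$k[\Gamma]$-submodule of this $\m$-torsion. By {\bf (Gal)}, Theorem
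\ref{congruence} and Chebotarev's theorem, each $\gamma\in\Gamma$ acting on $M$
is killed by the characteristic polynomial of $\rb(\gamma)$. In particular
$\mathrm{Ker}\,\rb$ acts unipotently, hence through a finite $p$-group. Its
invariants in $M$ are non-zero and $\Gamma$-stable, so it acts trivially. Thus
$M$ is a representation of $\Ima\rb$, and $\Eig(x,M)\subset\Eig(x,V)$ for every
$x\in\Ima\rb$.

Let $h$ be as in Lemma \ref{position}. We apply Lemma \ref{count} to
$\Delta=h^{-1}(\Ima\rb)h$, to $t=h^{-1}\rb(\sigma)h$, and to $M\otimes\kb$, on
which $\Delta$ acts through its isomorphism with $\Ima\rb$. It gives
$$\Eig(\sigma,M)=\Eig(\rb(\sigma),V)\supset\{1,\zeta^\w\}.$$
By Proposition \ref{missing}, this forces $i=d$. Statement (i) is proven.

\medskip
\noindent 2) Write $H^i(R)$ for $H^i_*(S_U,V_\lambda(R))_\m$. The module
$H^i(\cO)$ is a direct summand of $H^i_*(S_U,V_\lambda(\cO))$, so it is finitely
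generated over $\cO$. We have exact sequences
$$0\rightarrow H^i(\cO)/\varpi\rightarrow H^i(k)\rightarrow
H^{i+1}(\cO)[\varpi]\rightarrow0.$$
By (i) and Nakayama's lemma, $H^i(\cO)=0$ for $i\neq d$. Taking $i=d-1$ shows
that $H^d(\cO)$ has no torsion. This is (ii). Then (iii) follows from the exact
sequences
$$0\rightarrow H^i(\cO)\otimes_\cO K/\cO\rightarrow H^i(K/\cO)\rightarrow
H^{i+1}(\cO)_{tors}\rightarrow0.$$
\fin

\end{document}
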